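\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinkers with pinched $2$nd-Ricci curvature]
{A short proof of rigidity for four-dimensional shrinkers with pinched
$2$nd-Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 53C25; Secondary 53C20, 53C21}
\keywords{Gradient shrinking Ricci soliton; four-manifolds; intermediate Ricci
curvature; isotropic curvature; maximum principle}

\begin{abstract}
In this paper, we first give a short proof of the Cao--Wu classification of
complete four-dimensional shrinkers with $Ric_2\ge2\varepsilon R$,
$\varepsilon>\frac1{24}$. It rests on one pointwise identity and the second
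derivative test, and needs neither integral formulas nor a classification of
Einstein manifolds. We then treat the critical case $\varepsilon=\frac1{24}$
by the same method.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{shrinker} $(M,g,f)$ consists of a connected complete Riemannian
manifold and a smooth function on it such that
\[
Ric+\mathrm{Hess}\,f=\lambda g
\]
for a constant $\lambda>0$. Shrinkers model singularities of the Ricci flow
\cite{Ha95}, and in dimension four they have been classified under several
curvature assumptions. Ni and Wallach \cite{NW} and Li, Ni and Wang \cite{LNW}
studied positive isotropic curvature. Catino \cite{Cat} treated the condition
$K\ge\frac1{24}R$, where $K$ is the sectional curvature and $R$ is the scalar
curvature.

Recently, X. Cao and J.-Y. Wu \cite{CW} replaced the sectional curvature by the
$2$nd-Ricci curvature. For a function $H$ on $M$, one writes $Ric_2(M)\ge H$ if
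\[
K(e_1,e_2)+K(e_1,e_3)\ge H
\]
for every orthonormal triple at every point. Our purpose is to give a simpler
proof of their main result \cite[Theorem 1.1]{CW}, which reads as follows.
Standard metrics are understood up to scale.

\begin{theorem}[Cao--Wu]\label{main}
A simply connected, oriented, complete four-dimensional shrinker with
$Ric_2(M)\ge2\varepsilon R$ for some $\varepsilon>\frac1{24}$ is isometric to
the standard $\mathbb R^4$, $\mathbb S^4$ or $\mathbb{CP}^2$.
\end{theorem}

The proof shows that $\mathbb{CP}^2$ does not actually occur here. It appears
at the critical constant, a case that is discussed but left undecided at the
end of \cite[Section 3]{CW}.

\begin{theorem}\label{critical}
Theorem \ref{main} remains true for $\varepsilon=\frac1{24}$.
\end{theorem}

We describe the two routes to Theorem \ref{main} that the literature provides.
In \cite{CW}, compactness is taken from Li and Ni \cite{LN}. Two algebraic
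estimates, each proved by a case analysis, are then inserted into Catino's
integral identities to show that $g$ is Einstein. The conclusion comes from a
classification theorem of Cao and Tran \cite{CT}.

Alternatively, Lemma \ref{closed} below shows that the pinching forces
nonnegative isotropic curvature, so both theorems can be deduced from
\cite[Theorem 1.1 and Corollary 3.1]{LNW}. This moves the work into \cite{LNW}.
The proof there consists of two weighted integral arguments, a constrained
optimization for the reaction term of $|Rm|/R$, and an earlier classification
argument of Ni and Wallach. Thus our contribution is the proof rather than the
statements. We use none of the results just listed.

Our proof compares the traceless Ricci tensor $E$ with the function
$\psi=\frac R6-\mu$, where $\mu$ is the largest eigenvalue of the Weyl operator.
The new ingredient is identity \eqref{key}. It writes the reaction rate of the
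dominant eigenvalue of $E$ as a convex combination of three numbers, and the
hypothesis bounds each of them by $\frac R4+\mu$. The rate of $\psi$ is larger.
Hence $\|E\|/\psi$ has no positive maximum, and $E=0$. The same inequality for
$\psi$, read at its minimum point, then shows that the Weyl tensor vanishes.

The idea of dividing the traceless Ricci curvature by isotropic curvatures is
due to Hamilton \cite{Ha97}, and was applied to shrinkers in \cite{NW,LNW}. Our
estimate for $\psi$ comes from Hamilton's inequality for the sum of two
curvature eigenvalues. The last step is a four-dimensional instance of the
extremal point argument for Einstein metrics used by Brendle \cite{Br}.

Section \ref{pre} lists the standard facts that we use. Theorem \ref{main} is
proved in Section \ref{est}, and Theorem \ref{critical} in Section \ref{end}.

\section{Preliminaries}\label{pre}
This section fixes the notation. Nothing in it involves a pinching assumption.

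\subsection{Curvature decomposition}
Let $(M,g)$ be an oriented four-manifold with Weyl tensor $W$, and put
$E=Ric-\frac R4g$. In any orthonormal basis, the sectional curvatures
$K_{ij}=R_{ijij}$, $i\ne j$, are
\begin{equation}\label{sec}
K_{ij}=W_{ijij}+\frac R{12}+\frac12(E_{ii}+E_{jj}),
\end{equation}
and $W_{1212}=W_{3434}$. On $\wedge^2=\wedge^+\oplus\wedge^-$, with
$|e_1\wedge e_2|=1$, the curvature operator is
\[
Rm=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad
A=W^++\frac R{12}Id,\qquad C=W^-+\frac R{12}Id.
\]
Here $W^\pm$ are traceless, and $B=0$ exactly when $E=0$. Reversing the
orientation exchanges $\wedge^+$ and $\wedge^-$.

Let $\mu^\pm\ge0$ be the largest eigenvalue of $W^\pm$; it vanishes only where
$W^\pm=0$. Define the continuous functions
\[
\mu=\max\{\mu^+,\mu^-\},\qquad \psi=\frac R6-\mu.
\]
Positive isotropic curvature amounts to $\psi>0$. The forms $e_1\wedge e_2$
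with $e_1,e_2$ orthonormal are precisely the forms $(\omega^++\omega^-)/\sqrt2$
with $\omega^\pm\in\wedge^\pm$ of unit length. Therefore
\begin{equation}\label{maxW}
\max_{e_1,e_2}W_{1212}=\frac12(\mu^++\mu^-)\le\mu.
\end{equation}

\subsection{Basic facts about shrinkers}
After adding a constant to $f$, a shrinker satisfies (see \cite{Ha95})
\begin{equation}\label{first}
\nabla R=2Ric(\nabla f),\qquad R+|\nabla f|^2=2\lambda f.
\end{equation}
Either $R>0$ everywhere or $(M,g)$ is Euclidean space \cite{Ch,PRS}. If $M$ is
noncompact, then $f\to+\infty$ at infinity \cite{CZ}.

Put $\Delta_f=\Delta-\nabla_{\nabla f}$ and
\[
L=\lambda-\tfrac12\Delta_f.
\]
On a four-dimensional shrinker, Hamilton's evolution equations become
\begin{gather}
LR=|Ric|^2,\qquad (L\,Ric)_{ij}=R_{ikjl}R_{kl},\label{LRic}\\
LA=A^2+2A^{\#}+BB^t;\label{LA}
\end{gather}
see \cite{Ha86}, and \cite[Section 2.3]{CX} for the normalization. If
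$A=\mathrm{Diag}(a_1,a_2,a_3)$, then
$A^\#=\mathrm{Diag}(a_2a_3,a_1a_3,a_1a_2)$.

A vector or form $v$ chosen at a point $p$ will always be extended by parallel
transport along the geodesics from $p$. Then $\nabla v=0$ and $\Delta v=0$ at
$p$. So $L(T(v,v))=(LT)(v,v)$ at $p$ for any smooth field $T$ of bilinear forms.

\section{Pointwise estimates under $2$nd-Ricci pinching}\label{est}
In the three lemmas of this section, $(M,g,f)$ is an oriented four-dimensional
shrinker with
\begin{equation}\label{pinch}
Ric_2(M)\ge\frac R{12}>0.
\end{equation}

We begin with two direct consequences of \eqref{pinch}. The passage from a
bound on $W_{1212}$ to a bound on $\mu^\pm$ is as in Costa and Ribeiro
\cite{CR}. The uniform lower bound for $R$ is due to Ni
\cite[Proposition 1.1]{Ni}; we include a quick proof.

\begin{lemma}\label{closed}
The manifold $M$ is closed, and $\mu^++\mu^-\le\frac R6$. In particular
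$\psi\ge0$. If $Ric_2(M)\ge2\varepsilon R$ with $\varepsilon>\frac1{24}$, then
$\psi>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{closed}]
Since $\sum_{i<j}K_{ij}=\frac R2$, formula \eqref{sec} gives
\begin{equation}\label{four}
\frac R3-2W_{1212}=(K_{13}+K_{14})+(K_{23}+K_{24})\ge\frac R6,
\end{equation}
with strict inequality if $\varepsilon>\frac1{24}$. By \eqref{maxW}, this proves
the assertions about $\mu^\pm$ and $\psi$.

Summing \eqref{pinch} over the three pairs among $K_{12},K_{13},K_{14}$ gives
$Ric\ge\frac R8g>0$. The function $f$ is proper, and positive by \eqref{first}.
So $\min f>0$, and for $\delta>0$ the function $R+\delta f$ has a minimum point
$q$. There $2Ric(\nabla f)+\delta\nabla f=0$, which forces $\nabla f(q)=0$.
Hence, on all of $M$,
\[
R+\delta f\ge R(q)=2\lambda f(q)\ge2\lambda\min f.
\]
Letting $\delta\to0$, we get $Ric\ge\frac\lambda4(\min f)\,g$, and Myers'
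theorem applies.
\end{proof}

The next lemma is the main point of the paper.

\begin{lemma}\label{sub}
Suppose $E(p)\ne0$. Let $x_1$ be an eigenvalue of $E(p)$ of largest absolute
value, with unit eigenvector $e_1$. Then, at $p$,
\[
\frac{(LE)(e_1,e_1)}{x_1}\le\frac R4+\mu.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sub}]
Complete $e_1$ to an orthonormal eigenbasis of $E$ with eigenvalues
$x_1,\dots,x_4$. For $j=2,3,4$ put
\[
b_j=\tfrac12(x_1+x_j),\qquad \rho_j=R_{11}-K_{1j}.
\]
As $E$ is traceless, $\sum_jb_j=x_1$ and $\sum_jb_j^2=\frac14|E|^2$. We also
have $\sum_jK_{1j}=\frac R4+x_1$ and $R_{jj}=\frac R4-x_1+2b_j$. So
\eqref{LRic} yields
\begin{align*}
(LE)_{11}&=\sum_jK_{1j}R_{jj}-\frac{R^2}{16}-\frac14|E|^2\\
&=2\sum_jb_jK_{1j}-x_1^2-\sum_jb_j^2
=\sum_jb_j\big[(K_{1j}-x_1)+(K_{1j}-b_j)\big].
\end{align*}
Now $K_{1j}-x_1=\frac R4-\rho_j$, and $K_{1j}-b_j=W_{1j1j}+\frac R{12}$ by
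\eqref{sec}. Thus
\begin{equation}\label{key}
\frac{(LE)_{11}}{x_1}=\sum_{j=2}^4\frac{b_j}{x_1}
\left[\frac R4+W_{1j1j}-\Big(\rho_j-\frac R{12}\Big)\right].
\end{equation}
The weights $b_j/x_1$ add up to $1$, and they are nonnegative because
$|x_j|\le|x_1|$. Each $\rho_j$ is the sum of two of $K_{12},K_{13},K_{14}$, so
$\rho_j\ge\frac R{12}$. Finally, $W_{1j1j}\le\mu$ by \eqref{maxW}.
\end{proof}

The function $\psi$ satisfies the opposite inequality in the barrier sense.
Estimate \eqref{ham} below is Hamilton's; see \cite{Ha97} and
\cite[Proposition 3.1]{NW}.

\begin{lemma}\label{super}
Near any point $p$ there is a smooth function $h\ge\psi$ with $h(p)=\psi(p)$ and
\[
Lh\ge\Big(\frac R4+\mu\Big)h\quad\text{at }p.
\]
The last inequality is strict if $\psi(p)>0$ and $E(p)\ne0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{super}]
If $\mu(p)=0$, take $h=\frac R6$. Then $Lh=\frac R4h+\frac16|E|^2$ by
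\eqref{LRic}.

If $\mu(p)>0$, choose the orientation so that $\mu(p)=\mu^+(p)$. Let
$\omega_1,\omega_2,\omega_3$ be orthonormal eigenforms of $A(p)$ with
eigenvalues $a_1\le a_2\le a_3=\frac R{12}+\mu$, and take
\[
h=A(\omega_1,\omega_1)+A(\omega_2,\omega_2)
=\frac R6-W^+(\omega_3,\omega_3)\ge\psi.
\]
At $p$ we have $h=a_1+a_2=\psi\ge0$. Since $BB^t\ge0$, equation \eqref{LA} gives
\begin{equation}\label{ham}
Lh\ge a_1^2+a_2^2+2a_3h\quad\text{at }p.
\end{equation}
The right side is at least
$\big(\frac h2+2a_3\big)h=\big(\frac R4+\frac32\mu\big)h$, and both claims
follow.
\end{proof}

It remains to compare the two estimates.

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is not Euclidean, then $R>0$ and \eqref{pinch} holds. By Lemma
\ref{closed}, $M$ is closed and $\psi>0$. From here on we use only
\eqref{pinch} and $\psi>0$.

Suppose $E\not\equiv0$, and let $\|E\|$ be its operator norm. Let $p$ be a point
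where $\|E\|/\psi$ attains its maximum $c>0$. Take $e_1$, $x_1$ and $h$ from
Lemmas \ref{sub} and \ref{super}, and put $u=\mathrm{sign}(x_1)E(e_1,e_1)$.
Near $p$,
\[
u\le\|E\|\le c\psi\le ch,
\]
with equality throughout at $p$. So the smooth function $ch-u$ has the local
minimum $0$ at $p$, and $L(ch-u)\le0$ there. But the two lemmas give
\[
L(ch)>\Big(\frac R4+\mu\Big)ch=\Big(\frac R4+\mu\Big)u\ge Lu\quad\text{at }p,
\]
a contradiction.

Hence $E\equiv0$. Then $R$ is constant by Schur's lemma, and $R=4\lambda$ by
\eqref{LRic}. Now let $p$ be a maximum point of $\mu$, that is, a minimum point
of $\psi$. The function $h$ of Lemma \ref{super} has a positive local minimum at
$p$, so
\[
\Big(\frac R4+\mu\Big)h\le Lh\le\lambda h=\frac R4h\quad\text{at }p.
\]
Thus $\max\mu=0$, and $W\equiv0$. Therefore $g$ has constant positive
curvature, and the simply connected manifold $M$ is a round $\mathbb S^4$.
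\end{proof}

\section{The critical case}\label{end}
For $\varepsilon=\frac1{24}$, the only new possibility is that $\psi$ has a
zero. We show that this leads to $\mathbb{CP}^2$.

\begin{proof}[Proof of Theorem \ref{critical}]
We may again assume \eqref{pinch}. If $\psi>0$, the preceding proof shows that
$M$ is a round sphere. Suppose that $\psi$ vanishes somewhere. By Lemma
\ref{super}, the nonnegative function $\psi$ satisfies
$\Delta_f\psi-2\lambda\psi\le0$ in the barrier sense. By the Hopf--Calabi strong
maximum principle \cite{Cal}, such a function is positive or identically zero.
Hence $\mu\equiv\frac R6$. Since $\mu^++\mu^-\le\frac R6$ and $M$ is connected,
we can choose the orientation so that
\[
\mu^+\equiv\frac R6,\qquad W^-\equiv0.
\]

We first show that $E=0$. Fix a point and a unit eigenform $\omega$ of $W^+$ for
$\mu^+$. Let $J$ be the orthogonal complex structure with K\"ahler form
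$\sqrt2\,\omega$. Take any orthonormal basis with $e_2=Je_1$. The self-dual part
of $e_1\wedge e_2$ is $\omega/\sqrt2$, so $W_{1212}=\frac R{12}$. Equality then
holds in \eqref{four}, which means that
\[
K_{13}+K_{14}=K_{23}+K_{24}=\frac R{12}.
\]
In particular $E_{11}=E_{22}$. Moreover, for unit vectors $v\perp e_1$,
\eqref{pinch} and \eqref{maxW} give
\[
K(e_1,v)\le R_{11}-\frac R{12},\qquad W(e_1,v,e_1,v)\le\frac R{12},
\]
and both are equalities at $v=e_2$. By \eqref{sec}, the two left sides differ by
$\frac12E(v,v)$ plus a constant. So $e_2$ is a critical point of $E(v,v)$ on the
unit sphere of $e_1^\perp$, that is, $E_{23}=E_{24}=0$.

Since $e_2$ is an arbitrary unit vector, $E$ preserves every complex line. It is
a multiple of the identity on each such line, because $E(v,v)=E(Jv,Jv)$ for all
$v$. Thus every nonzero vector is an eigenvector of the traceless tensor $E$,
and $E=0$. It follows that $B=0$ and, as before, $R=4\lambda$.

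Next, at any point $p$, the function $h$ of Lemma \ref{super} has the local
minimum $0$. So \eqref{ham} gives $0\ge Lh\ge a_1^2+a_2^2$, and $A$ has
eigenvalues $0,0,\lambda$ everywhere. Then $A^2=\lambda A$ and $A^\#=0$, and
\eqref{LA} becomes $\Delta_fA=0$. Consequently
\[
|\nabla A|^2=\tfrac12\Delta_f|A|^2=0.
\]
As $M$ is simply connected, the image of $A$ is spanned by a global parallel
unit form $\omega$. Hence $(M,g,J)$ is K\"ahler. By \eqref{sec}, its holomorphic
sectional curvature is the positive constant $K_{12}=\frac R6$. Therefore $M$ is
$\mathbb{CP}^2$ with the Fubini--Study metric.
\end{proof}

\begin{remark}
On $\mathbb{CP}^2$ with $1\le K\le4$, we have $R=24$, and the Jacobi operator of
a unit vector $v$ has eigenvalues $1,1,4$ on $v^\perp$. The minimum of the
$2$nd-Ricci curvature is therefore $2=\frac R{12}$. So all three spaces occur in
Theorem \ref{critical}.
\end{remark}

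\end{document}
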